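# Exponential suppression of transducer leakage and control errors using an exact echo invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct pulses for spin-superconducting hybrid systems whose leakage and control errors decrease exponentially with the gate time, without knowledge of the couplings. For degenerate leakage levels, a four-segment echo has an exact invariant that splits the dynamics into independent two-level rotations. Steering all of them to the same target gives an iSWAP gate or a Bell state with error $\mathcal E$ in time $O(\ln 1/\mathcal E)$. We prove that this scaling is optimal. For an unknown level offset, a second pulse needs only an extra factor $\ln\ln 1/\mathcal E$ and leaves one conditional phase. A short closed-form iSWAP pulse fits within the duration and peak field of a recent invariant-based shortcut, for which a leakage of 0.01 was reported. Its leakage is at most $1.4\times10^{-5}$ and its transfer fidelity exceeds 99.9%, for amplitude errors up to 20% and relative leakage couplings up to 0.3. All bounds are nonperturbative and concern coherent errors.

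## 1. INTRODUCTION

Hybrid quantum systems can assign storage and fast operations to different kinds of hardware. One example couples a resonant exchange spin qubit to a transmon through the virtual photons of a resonator [1]. Both qubits have levels above the two that carry information, and the transducer that exchanges their excitations also drives these levels. An accurate gate must remove this leakage even when the couplings are poorly known.

Shortcuts to adiabaticity address this problem through dynamical invariants [2], whose free parameters can be chosen to reduce unwanted transitions [3]. Qiao *et al.* [4] applied this approach to the hybrid system. They minimized the leading-order leakage sensitivity and reported a leakage probability of 0.01 and fidelities above 99%.

Recently, derivative-based [5,6] and Magnus-based [7] corrections have reduced leakage in iSWAP gates by orders of magnitude. Harutyunyan and Guérin [8] iterated derivative corrections on top of robust two-level pulses and found numerically an exponentially small nominal error. These corrections are computed from known leakage parameters, and the robustness in Ref. [8] is that of a fixed seed pulse. Unknown couplings have been treated by composite pulses for population transfer [9], and by chirped pulses with power-law error bounds [10]. To our knowledge, no earlier scheme has a proven exponential error bound that is uniform in both the leakage couplings and the control amplitude.

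In this paper, we prove such bounds for the model of Ref. [4] and obtain:

1. an iSWAP gate and Bell states in the optimal time $\Theta(\ln1/\mathcal E)$, for any number of degenerate leakage doublets;
2. the same operations, up to a conditional phase, in time $O(\ln(1/\mathcal E)\ln\ln(1/\mathcal E))$ when the level offset is unknown too;
3. an explicit short pulse whose leakage bound is about 700 times below the value reported in Ref. [4].

We use several known tools: leakage-reversing pulses [11], unequal echo intervals [12], the reduction of multilevel systems to two-level ones [13], and quantum signal processing [14,15]. Lloyd *et al.* [16] combined refocusing with singular value transformation, averaging the unwanted terms away first. The new point here is that the echo need not be accurate. One finite echo has an exactly positive generator, and this suffices to remove its error from the final gate.

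Section 2 defines the model. Section 3 derives the pulses and the lower bound. Section 4 gives the short gate and further applications, and Section 5 concludes.

## 2. MODEL AND HAMILTONIAN

Consider the doublets $\{|0n\rangle,|n0\rangle\}$, $n=1,\dots,d$. The Pauli operators $\sigma_i$ act within each doublet, with $\sigma_z=+1$ on $|n0\rangle$. Let $P$ project onto the computational doublet $n=1$, and let $Q=1-P$. With $\hbar=1$,

$$H(t)=\frac{\Delta(t)}2\sigma_z+\frac{\Omega(t)}2(\sigma_xD+V)+\delta Q. \tag{1}$$

The unknown Hermitian matrices $D$ and $V$ act on the index $n$. As in Ref. [4], $|00\rangle$ and $|11\rangle$ are spectators. Leakage out of $|11\rangle$ is treated in Section 4.

For $d=2$, introduce Pauli operators $\tau_i$ on the index $n$, with $\tau_z=P-Q$, and set

$$D=aP+\kappa Q,\qquad V=\eta\tau_x,\qquad a=1+\epsilon. \tag{2}$$

Here $\epsilon$ is the amplitude error, $\eta$ is the leakage coupling, and $\kappa$ couples $|02\rangle$ to $|20\rangle$. The four-level matrix of Ref. [4] has $a=1$ and $\kappa=\eta$. Its combined leakage and control-error test has $\kappa=\delta=0$ and, in our notation, $\eta=0.1+\epsilon$.

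The controls $\Omega$ and $\Delta$ are real and bounded. We assume that both can take either sign and that $\Delta$ is applied exactly. The analytic pulse of Ref. [4] keeps the sign of $\Omega$ fixed, so the sign change is an additional requirement.

The target is $G_\theta=e^{i\theta\sigma_x/2}$, with $0\le\theta\le\pi$. It is the iSWAP gate for $\theta=\pi$, and it maps $|01\rangle$ to a Bell state for $\theta=\pi/2$. For a propagator $U$, define the error by the operator norm

$$\mathcal E=\|(U-G_\theta)P\|. \tag{3}$$

For every input in the computational doublet, the leakage probability $P_{\rm leak}$ and the state infidelity $1-F$ are at most $\mathcal E^2$.

## 3. CONTROL DESIGN AND LEAKAGE SUPPRESSION

### 3.1 Echo Block and Exact Invariant

We begin with $\delta=0$, where the level offset gives no protection. An exchange lobe of area $A$ and a detuning lobe of area $\phi$ produce, for any lobe shape,

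$$E(A)=e^{-iA(\sigma_xD+V)/2},\qquad Z(\phi)=e^{-i\phi\sigma_z/2}.$$

Two detuning lobes and a sign change of $\Omega$ reverse $V$ alone:

$$\tilde E(A)=Z(\mp\pi)E(-A)Z(\pm\pi)=e^{-iA(\sigma_xD-V)/2}.$$

For $x,y>0$, define the echo block

$$B=\tilde E(x)E(y)\tilde E(y)E(x), \tag{4}$$

with exchange area $S=2(x+y)$. It commutes with $\sigma_x$. In the sector $\sigma_x=+1$ it equals

$$B_+=e^{-ix(D-V)/2}e^{-iy(D+V)/2}e^{-iy(D-V)/2}e^{-ix(D+V)/2}.$$

The other sector follows from $D\to-D$, which turns this product into $B_+^\dagger$. Writing $B_+=e^{-iK/2}$, we obtain exactly

$$B=e^{-i\sigma_xK/2}, \tag{5}$$

where the Hermitian matrix $K$ acts only on $n$. Thus $K$ commutes with $B$ and with every $Z(\phi)$. It is an invariant at the block boundaries of any sequence of these operations.

We next locate the spectrum of $K$. Take $S\le\pi$ and assume

$$D\ge0,\qquad \|D\|<2,\qquad \ker D\ \text{contains no eigenvector of }V. \tag{6}$$

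For Eq. (2), this holds whenever $0<a<2$, $0\le\kappa<2$ and $(\kappa,\eta)\ne(0,0)$. There is no upper limit on $|\eta|$. It also holds for $D=aP$, $0<a<2$, and any ladder $V$ with nonzero nearest-neighbour couplings. This includes the states $|03\rangle$ and $|30\rangle$ omitted in Ref. [4].

Let $\xi\in[0,S]$ be the accumulated exchange area, and let $\zeta(\xi)$ be the signed area multiplying $V$. Since $\zeta(S)=0$, the interaction picture of $\pm V$ gives $B_+=W(S)$, where

$$W'=-\tfrac i2D(\xi)W,\qquad W(0)=1,\qquad D(\xi)=e^{i\zeta V/2}De^{-i\zeta V/2}.$$

Under this evolution a unit vector moves at speed at most $\|D\|/2$. The eigenphases of $W(\xi)$ therefore have modulus at most $\xi\|D\|/2<\pi$. We may choose $\|K\|\le S\|D\|$ and define the Hermitian matrix

$$Y=-i(1-W)(1+W)^{-1}.$$

It satisfies $Y(0)=0$, $Y(S)=\tan(K/4)$, and

$$Y'=(1+W)^{-1}D(\xi)(1+W^\dagger)^{-1}\ge0. \tag{7}$$

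Hence $K\ge0$.

Suppose $K\varphi=0$ for some $\varphi\neq0$. Since $0\le Y(\xi)\le Y(S)$, we have $Y(\xi)\varphi=0$ for all $\xi$. Then $W(\xi)\varphi=\varphi$, and so $D(\xi)\varphi=0$. On the first segment this reads $De^{-i\xi V/2}\varphi=0$, which gives $DV^j\varphi=0$ for every $j\ge0$. Thus $\ker D$ contains a nonzero $V$-invariant subspace, contradicting Eq. (6). The eigenvalues of $K$ therefore obey

$$0<\vartheta_j\le S\|D\|<2S. \tag{8}$$

### 3.2 Invariant-Based Sequence for Exponential Error Suppression

Let $\Pi_j$ be the eigenprojectors of $K$. By Eq. (5), a sequence of $M$ blocks gives

$$U=Z(\phi_0)BZ(\phi_1)\cdots BZ(\phi_M)=\sum_ju(\vartheta_j)\otimes\Pi_j. \tag{9}$$

Here $u(\vartheta)\in SU(2)$ is the same product with $B$ replaced by $e^{-i\vartheta\sigma_x/2}$. The $\Pi_j$ mix computational and leakage states in an unknown way. However, this mixing drops out when every $u(\vartheta_j)$ equals the target. Equation (8) makes that possible, because all modes rotate in the same sense.

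We use the following result [14], in the form of Theorems 3 and 5 of Ref. [15]. Let $f$ and $g$ be real polynomials of degrees at most $M$ and $M-1$, with the parities of $M$ and $M-1$. Suppose $f(c)^2+(1-c^2)g(c)^2\le1$ on $[-1,1]$. Then there are phases $\phi_0,\dots,\phi_M$, computable from $f$ and $g$, such that for $0\le\vartheta\le2\pi$,

$$u(\vartheta)=f(c)+i\,s\,g(c)\sigma_x+iu_y\sigma_y+iu_z\sigma_z. \tag{10}$$

Here $c=\cos(\vartheta/2)$, $s=\sin(\vartheta/2)$, and $u_y,u_z$ are real.

Introduce the odd polynomial of degree $2m+1$

$$p_m(s)=\frac{\int_0^s(1-t^2)^m\,dt}{\int_0^1(1-t^2)^m\,dt}.$$

In the integral from $s$ to 1, substitute $1-t^2=(1-s^2)(1-t'^2)$. Since $t\ge t'$, this gives

$$0\le1-p_m(s)\le(1-s^2)^{m+1},\qquad 0\le s\le1. \tag{11}$$

For the iSWAP gate, take $S=\pi$, $M=2m+1$, $f=0$ and $sg(c)=p_m(s)$. Any $u,G\in SU(2)$ satisfy $(u-G)^\dagger(u-G)=2-\operatorname{Tr}(G^\dagger u)$. With the weights $w_j=\langle n{=}1|\Pi_j|n{=}1\rangle$, we find

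$$\mathcal E^2=2\sum_jw_j\Big[1-p_m\Big(\sin\frac{\vartheta_j}2\Big)\Big]\le2\max_j\cos^{2m+2}\frac{\vartheta_j}2. \tag{12}$$

For general $\theta$, take $S=\pi/2$, $M=4m+2$, $f=\cos(\theta/2)$ and $sg(c)=\sin(\theta/2)\,p_m(2sc)$. The polynomial $g$ is odd and has degree at most $M-1$, so Eq. (10) applies. The same calculation gives

$$\mathcal E^2=2\sin^2\frac\theta2\sum_jw_j[1-p_m(\sin\vartheta_j)]\le2\max_j\cos^{2m+2}\vartheta_j. \tag{13}$$

By Eq. (8), all cosines in these bounds have modulus below one. By continuity, this holds uniformly on compact parameter sets. Each block and each $Z(\phi_j)$ takes a bounded time, so we have proved the following.

**Result 1.** *Let $\delta=0$, and let $(D,V)$ range over a compact set satisfying Eq. (6). There is $q<1$ such that the sequences above give $\mathcal E\le\sqrt2\,q^{m+1}$ on the whole set, in time $T=O(m+1)$. The pulses depend on $m$ and $\theta$ but not on $D$ or $V$.*

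The rate $q$ approaches one as the set approaches $\kappa=\eta=0$. Sections 3.4 and 4 give bounds that remain uniform at that point.

### 3.3 Analysis of the Minimum Duration

We now adapt the standard polynomial argument to show that no pulse has better scaling. Suppose the uncertainty set contains a segment

$$D=(1+\epsilon)D_0,\qquad V=V_0+\epsilon V_1,\qquad|\epsilon|\le\epsilon_0<1,$$

at any fixed $\delta$. For an arbitrary pulse, put $\mathcal A=(\|D_0\|+\|V_1\|)\int|\Omega|\,dt$ and $h(\epsilon)=|\langle10|U|01\rangle|^2$.

The Dyson series gives $\|\partial_\epsilon^kU\|\le(\mathcal A/2)^k$, so $|h^{(k)}|\le\mathcal A^k$ on the real line. At $\epsilon=-1$, $\sigma_z$ is conserved and $h=0$. On the segment, $|h-\sin^2(\theta/2)|\le2\mathcal E_{\max}$.

Interpolate $h-\sin^2(\theta/2)$ at the $k$ extremal points $\epsilon_j$ of the Chebyshev polynomial $T_{k-1}(\epsilon/\epsilon_0)$, and evaluate at $\epsilon=-1$. The absolute Lagrange coefficients sum to $T_{k-1}(1/\epsilon_0)\le(2/\epsilon_0)^{k-1}$. The nodes are symmetric, so $\prod_j(1+\epsilon_j)\le1$. The remainder formula then gives

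$$\sin^2\frac\theta2\le2\mathcal E_{\max}\Big(\frac2{\epsilon_0}\Big)^{k-1}+\frac{\mathcal A^k}{k!}.$$

For $k=\lceil6\mathcal A\rceil+2$, the last term is at most $(e/6)^k<1/4$.

**Result 2.** *For $\pi/2\le\theta\le\pi$, every pulse satisfies*

$$\mathcal E_{\max}\ge\frac18\Big(\frac{\epsilon_0}2\Big)^{6\mathcal A+2}. \tag{14}$$

*This remains true if the target is allowed an arbitrary phase.*

For bounded $\Omega$, we have $\mathcal A=O(T)$. On every set covered by Result 1 that contains such a segment, the minimum duration is therefore $\Theta(\ln1/\mathcal E)$.

### 3.4 Leakage Suppression for an Unknown Level Offset

For $\delta\ne0$, Eq. (5) no longer holds, and we replace $K$ by an approximate invariant. Take $d=2$ and let $(a,\kappa,\eta,\delta)$ range over any compact set with $a>0$. Fix a cycle time $t_c$ such that $\delta t_c$ avoids the odd multiples of $\pi$. A sufficiently short $t_c$ always has this property.

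Each lobe now lasts $t_c/2$ and has the shape $\sin^2(2\pi t/t_c)$. Cycle $k=0,1,\dots$ consists of an exchange lobe of area $(-1)^kA_k$, followed by a detuning lobe of area $\pi+\phi_k$.

Let $E_\delta(A)$ be the propagator of an exchange lobe. With $C=\sigma_z\tau_z$, we have $E_\delta(-A)=CE_\delta(A)C$. Thus $n$ cycles give $(-iC)^n$ times the ordered product of the operators $\mathcal F(A_k,\phi_k)$, where

$$\mathcal F(A,\phi)=\tau_z\,e^{-i\delta t_cQ/2}Z(\phi)E_\delta(A). \tag{15}$$

The prefactor equals one when four divides $n$.

We vary the areas using the double-exponential map of Takahasi and Mori [17],

$$\lambda(z)=\tfrac12\big[1+\tanh\sinh(z/w)\big],\qquad N=2\big\lceil\tfrac12w\ln w\big\rceil. \tag{16}$$

The estimate we need is proved by a superadiabatic iteration in the spirit of Ref. [18]. A related near-exponential bound in continuous time appears in Ref. [19]. Below, $c$ denotes a positive constant that may change between estimates.

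**Lemma.** *Let the matrix $\mathcal F(\lambda)$ be entire in $\lambda$ and unitary on $[0,1]$. Suppose it has a continuous simple eigenvalue $\mu(\lambda)$ there, with unit eigenvector $\varphi(\lambda)$. Then, for large $w$ and some real $\chi$,*

$$\mathcal F(\lambda(N-1))\cdots\mathcal F(\lambda(-N))\,\varphi(0)=e^{i\chi}\varphi(1)+O(e^{-cw}). \tag{17}$$

*The constants are uniform over compact continuous families with these properties.*

*Proof.* Kato's transformation function [20] provides a matrix $\mathcal S(\lambda)$ with $\mathcal S^{-1}\mathcal F\mathcal S=\mu\oplus L$. It is analytic and invertible in a complex neighbourhood of $[0,1]$, and unitary on the interval. Shrink the neighbourhood so that it is convex and $\mathcal S^{\pm1}$, $\mathcal S'$ and $\mathcal F$ are bounded. Let $\Gamma\ge1$ bound $|\mu|$ and $\|(\mu-L)^{-1}\|$ there. Compactness makes these choices uniform.

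For $|\operatorname{Im}z|\le w$, Eq. (16) has no poles, and

$$|\lambda'(z)|=O\big(w^{-1}\exp(-ce^{|\operatorname{Re}z|/w})\big). \tag{18}$$

Hence $\lambda$ maps a strip $|\operatorname{Im}z|\le y_0w$, with fixed $0<y_0\le1$, into the neighbourhood. On this strip,

$$\mathcal S(\lambda(z+1))^{-1}\mathcal F(\lambda(z))\mathcal S(\lambda(z))=(\mu\oplus L)+\mathcal B(z),$$

where $\|\mathcal B\|$ also obeys the bound (18).

For a vector function $R$, write $R^+(z)=R(z+1)$. The matrix above maps $(1,R)$ to a multiple of $(1,R^+)$ plus $(0,\mathcal D[R])$, where

$$\mathcal D[R]=\mathcal B_{21}+(L+\mathcal B_{22})R-R^+(\mu+\mathcal B_{11}+\mathcal B_{12}R).$$

Set $R_0=0$ and $R_{j+1}=R_j+(\mu-L)^{-1}\mathcal D[R_j]$. Equivalently,

$$R_{j+1}=(\mu-L)^{-1}\big[\mathcal B_{21}+\mathcal B_{22}R_j-\mu(R_j^+-R_j)-R_j^+(\mathcal B_{11}+\mathcal B_{12}R_j)\big].$$

Fix an integer $k$, and consider the discs about $k$ with radii $y_0w-j(4\Gamma^2+1)$. Let $\varrho_k$ be the supremum of $\|\mathcal B\|$ on the largest disc. For large $w$, we have $16\Gamma\varrho_k\le1$. Let $d_j$ be the supremum of $\|R_{j+1}-R_j\|$ on disc $j$, so that $d_0\le\Gamma\varrho_k$.

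If the differences have halved at each earlier step, the iterates have norm at most $2\Gamma\varrho_k<1$. For $z$ in disc $j$, the segment $[z,z+1]$ lies at least $4\Gamma^2$ inside disc $j-1$. Cauchy's estimate for the shifted difference then gives

$$d_j\le\Gamma\Big(\frac{\Gamma}{4\Gamma^2}+4\varrho_k\Big)d_{j-1}\le\frac{d_{j-1}}2.$$

Stop at $j=\lfloor y_0w/(4\Gamma^2+1)\rfloor$ and call the result $R$. It is independent of $k$ and satisfies

$$\|\mathcal D[R](k)\|=O(e^{-cw}),\qquad\|R(k)\|\le2\Gamma\varrho_k.$$

Each factor in Eq. (17) therefore maps the normalized vector $\mathcal S(\lambda(k))(1,R(k))$ to its successor, up to a phase and an error $O(e^{-cw})$. By unitarity, the $2N$ errors at most add.

At $k=\pm N$, Eq. (18) gives $\varrho_k=O(e^{-cw})$. Also, $\lambda(\pm N)$ is within $O(e^{-w})$ of the corresponding endpoint. The first and last vectors are thus exponentially close to $\varphi(0)$ and $\varphi(1)$, up to phases. ∎

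We apply the Lemma along two legs of $2N$ cycles each:

$$(A,\phi)=\rho(\lambda,1-\lambda),\qquad\text{followed by}\qquad(A,\phi)=\rho(1-\lambda,0). \tag{19}$$

The constant $\rho>0$ is small and depends on the uncertainty set, but not on $w$.

At the origin, $\mathcal F=P-e^{-i\delta t_c}Q$, so the eigenvalue 1 on $P$ is separated from the rest of the spectrum. On the first leg, it splits into

$$1\mp\tfrac{i\rho}2\sqrt{a^2\lambda^2+(1-\lambda)^2}+O(\rho^2).$$

Both eigenvalues are simple for small $\rho$. Their eigenvectors are within $O(\rho)$ of those of $a\lambda\sigma_x+(1-\lambda)\sigma_z$ on $P$. At $\lambda=0$ they are exactly $|10\rangle$ and $|01\rangle$. At $\lambda=1$, $\mathcal F$ commutes with $\sigma_x$, so they have exactly $\sigma_x=+1$ and $-1$.

On the second leg, $\sigma_x$ is conserved. Each sector has one simple eigenvalue near 1, so the Lemma applies separately in each sector. The final eigenvectors are $(|10\rangle\pm|01\rangle)/\sqrt2$. The propagator $U_1$ of both legs therefore satisfies

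$$U_1P=vP+O(e^{-cw}),\qquad v\sigma_zv^\dagger=\sigma_x, \tag{20}$$

where $v\in U(2)$ acts on $\sigma$ and contains unknown phases.

We cancel these phases with a mirror pulse, as in adiabatic plane rotations [21]. Play the pulse backwards with both controls negated. The Hamiltonian is real, and conjugation by $J=\sigma_y\tau_z$ negates both controls. The mirror propagator is thus $U_2=JU_1^TJ$.

Unitarity and $[v,P]=0$ give $\|(U_1^T-v^T)P\|=\|(U_1-v)P\|$. Also, $\sigma_yv^T\sigma_y=(\det v)v^\dagger$. Apply $U_2$, then a detuning lobe of area $-\theta$, then $U_1$. The result is

$$UP=(\det v)\,vZ(-\theta)v^\dagger P+O(e^{-cw})=(\det v)\,G_\theta P+O(e^{-cw}).$$

For $\delta=0$, we have $U_2=U_1^\dagger$ exactly, and the factor $\det v$ is absent. The duration is $(8N+\tfrac12)t_c=O(w\ln w)$.

**Result 3.** *Let $d=2$. On any compact set of $(a,\kappa,\eta,\delta)$ with $a>0$, these pulses have amplitudes and slopes bounded independently of $T$, and they satisfy*

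$$\|(U-e^{i\chi}G_\theta)P\|=O\Big(\exp\Big[-c\,\frac{T/t_c}{\ln(T/t_c)}\Big]\Big). \tag{21}$$

*The phase $\chi$ may depend on the parameters, and it vanishes for $\delta=0$.*

The phase does not affect population transfer or Bell-state fidelity. For the full two-qubit gate it is a conditional phase. By Result 2, the duration is optimal up to a factor of order $\ln\ln1/\mathcal E$ whenever the amplitude is uncertain as in Section 3.3.

## 4. TWO-QUBIT ISWAP GATE AND ENTANGLED STATE GENERATION

First, we give a short iSWAP pulse for $d=2$ and $\delta=0$. Choose

$$y=2\arccos\big(\cos^2\tfrac\pi8\big)\approx1.09606,\qquad x=\tfrac\pi2-y\approx0.47474,$$

and use the phases of the known three-pulse composite inversion [22]:

$$U=Z(\tfrac{2\pi}3)\,B\,Z(-\tfrac{4\pi}3)\,B\,Z(\tfrac{4\pi}3)\,B\,Z(-\tfrac{2\pi}3). \tag{22}$$

With $c=\cos(\vartheta/2)$ and $s=\sin(\vartheta/2)$, multiplication gives

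$$u=c^3+is\big[(1+\tfrac12c^2)\sigma_x-\tfrac{\sqrt3}2c^2\sigma_y\big].$$

Its transition probability is $1-c^6$, and the coefficient of $i\sigma_x$ is $p_1(s)$.

To find $K$, put $\bar a=(a+\kappa)/2$ and $b=(a-\kappa)/2$. Then $B_+=e^{-i\pi\bar a/2}\tau_xX^\dagger\tau_xX$, where

$$X=e^{-iy(b\tau_z-\eta\tau_x)/2}e^{-ix(b\tau_z+\eta\tau_x)/2}.$$

The product $\tau_xX^\dagger\tau_xX$ has no $\tau_x$ component, so

$$K=\pi\bar a+\psi(\cos\beta\,\tau_z+\sin\beta\,\tau_y).$$

Define $c_t(z)=(1-\cos t\sqrt z)/z$, $\ell=c_{\pi/2}-2c_y$ and $\gamma=2c_xc_y$. Composing the two rotations in $X$ gives, at $z=b^2+\eta^2$,

$$1-\cos\frac\psi2=b^2(c_{\pi/2}+\eta^2\gamma),\qquad\sin\frac\psi2\sin\beta=b\eta(\ell+\eta^2\gamma). \tag{23}$$

Our choice of $y$ makes $\ell(1/4)=0$.

Now let $|\epsilon|\le0.2$, $|\epsilon-\kappa|\le0.2$ and $|\eta|\le0.3$. Then $0.4\le b\le0.6$ and $z\le0.45$. For $0\le z\le0.45$, the alternating Taylor series give

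$$0.234\le-c_{\pi/2}'\le0.254,\qquad0.118\le-\ell'\le0.134,\qquad0.128\le\gamma\le0.136.$$

The mean value theorem then yields

$$0\le\cos\frac\psi2-\cos\frac{\pi b}2\le0.126\,b^2\eta^2,\qquad|\ell+\eta^2\gamma|\le0.134\,|b^2-\tfrac14|+0.018\,\eta^2.$$

The first inequality implies $\sin(\psi/2)\ge1.33b$ and $0\le\pi b-\psi\le0.114\eta^2$. We also have $|b^2-\tfrac14|\le0.55|\epsilon-\kappa|$. On the continuous branch with $\beta=0$ at $\eta=0$, it follows that

$$|\beta|\le|\eta|\big(0.056|\epsilon-\kappa|+0.014\eta^2\big),\qquad\Big|\cos\frac{\vartheta_+}2\Big|\le\bar c\equiv\sin\Big(\frac{\pi|\epsilon|}2+0.057\eta^2\Big), \tag{24}$$

where $\vartheta_\pm=\pi\bar a\pm\psi$.

The two modes have weights $w_+=\cos^2(\beta/2)$ and $w_-=\sin^2(\beta/2)$. Equation (9) gives

$$QUP=[u(\vartheta_+)-u(\vartheta_-)]\,Q\Pi_+P,$$

whose norm is at most $|\sin\beta|$. The transfer amplitude has modulus at least $\sqrt{1-\bar c^6}-2w_-$. On the four computational states, the process fidelity is $F_{\rm pro}=(1-\mathcal E^2/4)^2$, with $\mathcal E^2$ given by the equality in Eq. (12). Therefore

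$$P_{\rm leak}\le\beta^2,\qquad1-F_{01\to10}\le\bar c^6+\beta^2,\qquad1-F_{\rm pro}\le1-p_1\big(\sqrt{1-\bar c^2}\big)+\tfrac12\beta^2. \tag{25}$$

The table evaluates these upper bounds for $\kappa=0$.

| Maximum $\lvert\epsilon\rvert$ | Maximum $\lvert\eta\rvert$ | $P_{\rm leak}$ | $1-F_{01\to10}$ | $1-F_{\rm pro}$ |
|---|---|---|---|---|
| 0 | 0.1 | $2.0\times10^{-10}$ | $2.0\times10^{-10}$ | $1.0\times10^{-10}$ |
| 0 | 0.3 | $1.5\times10^{-7}$ | $1.5\times10^{-7}$ | $7.2\times10^{-8}$ |
| 0.1 | 0.2 | $1.6\times10^{-6}$ | $1.8\times10^{-5}$ | $2.5\times10^{-4}$ |
| 0.2 | 0.3 | $1.4\times10^{-5}$ | $9.8\times10^{-4}$ | $3.8\times10^{-3}$ |

The last row covers the combined test of Ref. [4], $\eta=0.1+\epsilon$, for all $|\epsilon|\le0.2$. Even at $\eta=1$ and $\epsilon=\kappa=0$, direct evaluation of Eq. (23) gives $P_{\rm leak}<2\times10^{-5}$.

Next, we compare resources. Each block contains four $\pi$ lobes. The last of these can have either sign, and merging it with the adjacent phase in Eq. (22) leaves an area $\pi/3$. The total detuning area is then $9\pi+\pi+2\pi/3=32\pi/3$, and the exchange area is $3\pi$. Rectangular lobes fit into a time $T$ with

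$$\sqrt{\Omega^2+\Delta^2}\le\frac{41\pi}{3T}<\frac{43}T.$$

The pulse of Ref. [4], with $\nu=2.27$, reaches $|\Omega|=(\pi^2/2T)\sqrt{1+16\nu^2}>45/T$. Our pulse thus needs neither a longer time nor a larger peak field. Its exchange area is also smaller, 9.4 against more than 12.1. The cost is a larger detuning area, 33.5 against about 9.0, and faster switching. Replacing the rectangles by $\sin^2$ lobes preserves Eq. (25) and doubles the duration at fixed peak field.

Entangled states follow by setting $\theta=\pi/2$ in Result 1 or Result 3. The input $|01\rangle$ is then mapped to $(|01\rangle+i|10\rangle)/\sqrt2$, with infidelity bounded by Eq. (13) or by the square of Eq. (21).

Finally, we consider an exchange interaction that conserves excitation number. In that case $\{|01\rangle,|10\rangle\}$ is closed, and leakage occurs through

$$H_2=(\alpha_s+\Delta)|20\rangle\langle20|+(\alpha_t-\Delta)|02\rangle\langle02|+\frac\Omega2\big(\eta_s|20\rangle\langle11|+\eta_t|02\rangle\langle11|+{\rm h.c.}\big).$$

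Let the couplings and anharmonicities range over a compact set with $\alpha_st_c,\alpha_tt_c\notin2\pi\mathbb Z$. In the basis $\{|11\rangle,|20\rangle,|02\rangle\}$, the matrix $C={\rm diag}(1,-1,-1)$ reverses $\Omega$. The reduction leading to Eq. (15) gives a cycle operator equal to ${\rm diag}(1,e^{-i\alpha_st_c},e^{-i\alpha_tt_c})$ at the origin.

For small $\rho$, the eigenvalue of $|11\rangle$ stays simple along both legs of Eq. (19). The Lemma therefore returns $|11\rangle$ to itself up to a phase. The same argument applies to the pulse with negated controls, and hence to the mirror pulse, whose propagator is its transpose. The single-excitation sector is the case $\eta=\delta=0$ of Result 3.

The same pulse family thus realizes $G_\theta$ in this model too, up to a parameter-dependent phase on $|11\rangle$ and an error of the form (21). The two couplings and the two anharmonicities may all be different and unknown.

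## 5. CONCLUSION

In conclusion, leakage and amplitude errors in the hybrid transducer model can be suppressed together, exponentially in the gate time. For degenerate leakage levels, a positive echo invariant gives iSWAP gates and Bell states with the optimal duration $\Theta(\ln1/\mathcal E)$. A second construction covers unknown offsets and leakage from $|11\rangle$, with an extra factor $\ln\ln1/\mathcal E$ and a residual conditional phase. Whether this factor can be removed remains open.

The constants in Result 3 have not been optimized, and we make no claim about its performance at short durations. The short pulse has explicit bounds and keeps the duration of Ref. [4]. Those bounds exclude decoherence and detuning errors, whereas the gate simulations of Ref. [4] include decoherence. At 40 ns and with the 3 μs spin dephasing time used there, we expect dephasing to be the dominant remaining error.

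## References

[1] A. J. Landig *et al.*, Nat. Commun. **10**, 5037 (2019).

[2] H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).

[3] A. Kiely and A. Ruschhaupt, J. Phys. B **47**, 115501 (2014).

[4] S.-Q. Qiao, Z. Shan, X.-K. Song, S.-L. Su, L. Ye and D. Wang, arXiv:2607.14175.

[5] F. Motzoi, J. M. Gambetta, P. Rebentrost and F. K. Wilhelm, Phys. Rev. Lett. **103**, 110501 (2009).

[6] D. Georgiadis *et al.*, arXiv:2606.13052.

[7] L. Heunisch, M. J. Hartmann and A. A. Clerk, arXiv:2609.20766.

[8] M. Harutyunyan and S. Guérin, arXiv:2611.07802.

[9] G. T. Genov and N. V. Vitanov, Phys. Rev. Lett. **110**, 133002 (2013).

[10] R. Liang, U. Boscain and M. Sigalotti, arXiv:2501.12357.

[11] L.-A. Wu, M. S. Byrd and D. A. Lidar, Phys. Rev. Lett. **89**, 127901 (2002).

[12] G. S. Uhrig, Phys. Rev. Lett. **98**, 100504 (2007).

[13] J. R. Morris and B. W. Shore, Phys. Rev. A **27**, 906 (1983).

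[14] G. H. Low, T. J. Yoder and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[15] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.

[16] S. Lloyd *et al.*, arXiv:2104.01410.

[17] H. Takahasi and M. Mori, Publ. RIMS Kyoto Univ. **9**, 721 (1974).

[18] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[19] A. Schmidhuber and S. Lloyd, arXiv:2605.22770.

[20] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chapter II, §§4.2 and 6.2.

[21] M. Garwood and Y. Ke, J. Magn. Reson. **94**, 511 (1991).

[22] H. K. Cummins, G. Llewellyn and J. A. Jones, Phys. Rev. A **67**, 042308 (2003).
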